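\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Jets of smooth varieties and inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jet schemes, minimal log discrepancies, inversion of adjunction}

\maketitle

\section*{Introduction}

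Many inductive arguments in birational geometry compare the singularities
of a pair with those of its restriction to a divisor. The sharpest such
comparison is the equality of minimal log discrepancies conjectured by
Koll\'ar and Shokurov. When the ambient variety is smooth, this is the
following theorem of Ein, Musta\c{t}\u{a} and Yasuda
\cite[Theorem~0.1]{EMY}, of which we give a short proof.

\begin{theorem}\label{main}
Let $X$ be a smooth complex variety and let $Y=\sum_lq_l\cdot Y_l$ be a
finite combination of proper closed subschemes, with real coefficients
$q_l\geq0$. If $D\subset X$ is a normal prime divisor contained in no
$Y_l$, and if $\emptyset\neq W\subsetneq D$ is closed, then
$$\mld(W;X,D+Y)=\mld(W;D,Y\vert_D).$$
\end{theorem}

Neither pair is assumed log canonical. Taking $D$ prime is no restriction,
since the components of a normal divisor are disjoint.

Both sides can be read on one log resolution $X'\to X$, and the problem is
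to show that the left-hand side is computed along the strict transform of
$D$. A divisor over $W$ gives a family of jets on $X$. We force these jets
to have very high contact with $D$. Each extra order of contact costs at
most one equation, which the coefficient of $D$ in the pair pays for. At
the same time we keep their contact with the other divisors on $X'$
bounded. This is an open condition, and a single curve in $D$ shows that it
can be met. The jets that remain must pass through the strict transform
of~$D$.

Only jets of finite order on the smooth varieties $X$ and $X'$ have to be
counted, and the count is the rank of one matrix. Apart from log resolutions
and the basic calculus of discrepancies, the tools are generic smoothness
and Krull's principal ideal theorem.

\smallskip

Let us compare this with earlier work. For the origin of the problem see
\cite[Chapter~17]{Kol}; on singular ambient varieties the equality can fail
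\cite{NS}. The proof in \cite{EMY} describes the right-hand side in terms of
the arc space of the singular variety $D$, using motivic integration
\cite{DL}. It was extended in \cite{EM1}, \cite{Kaw} and \cite{EM2}, and the
last of these papers dispenses with the integrals. The shortest account that
we know is that of de Fernex and Wang \cite[Theorem~3.1]{dFW}, which quotes
its main steps from \cite{dFEI} and \cite{EM2}. This line of argument needs
a theory of codimension in the arc space of $D$, a birational transformation
rule for a resolution of $D$, and a lifting theorem for jets of $D$ in order
to compare codimensions on $D$ and on $X$. Our proof uses none of the three,
and the Jacobian ideal of $D$ does not occur in it.

A different approach is due to Gongyo, Nakamura and Shibata \cite{GNS}, who
also report a related result of Liu. They allow $X$ to be singular, and
deduce the equality for dlt pairs, and for klt Cartier divisors $D$, from
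the semicontinuity of minimal log discrepancies on an auxiliary singular
variety. This takes semicontinuity as an input, and it does not cover, for
instance, the cone over a smooth plane cubic.

Several of our ingredients come from these sources. The use of the constant
jet, the need for an arc of $D$ outside a given closed subset, and the count
of equations all go back to \cite[Lemma~3.2]{EMY}. The dimension formula of
Lemma~\ref{rank} is due to Ein, Lazarsfeld and Musta\c{t}\u{a}
\cite[Theorem~2.1]{ELM}. We prove it directly, by an elementary case of the
idea of de Fernex and Docampo \cite{dFD} that differentials can replace the
transformation rule. The observation that high contact with $D$ forces a
valuation onto the strict transform appears in
\cite[Proposition~4.3]{GNS}, where the other contact orders are controlled
by the plt hypothesis. What we add is that an open condition on the jets of
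$X$ controls them with no such hypothesis, so that the whole count can be
done on $X$.

\smallskip

The paper is arranged as follows. Section~1 turns Theorem~\ref{main} into a
statement about weights on a log resolution, Section~2 contains the rank
computation, and Section~3 completes the proof. Section~4 is not needed for
Theorem~\ref{main}. It shows that the same rank computation also gives the
description of minimal log discrepancies by arcs on which \cite{EMY} is
based.

\section{Log discrepancies}

Varieties are irreducible and complex, points are closed, and $0\in\NN$.
Let $X$ be a normal $\QQ$-Gorenstein variety, $Y=\sum_lq_l\cdot Y_l$ a real
combination of proper closed subschemes, and $W$ a nonempty proper closed
subset. A prime divisor $F$ on a resolution $X'$ of $X$ has log discrepancy
$$a(F;X,Y)=1+\ord_F(K_{X'/X})-\sum_lq_l\ord_F(Y_l).$$
We write $\mld(W;X,Y)$ for the infimum of these numbers over all $F$ with
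center in $W$. As usual, a negative value is replaced by $-\infty$. This is
automatic in dimension at least two. On curves it is a convention, which
the statement of Theorem~\ref{main} requires when $\dim D=1$.

By \cite{Hir} there is a log resolution $\pi\colon X'\to X$. Thus $\pi$ is
proper and birational, $X'$ is smooth, the inverse images of the $Y_l$ and
of $W$ are divisors, and these and the exceptional locus are supported on a
simple normal crossing divisor $\sum_{i\in I}E_i$. Write
$K_{X'/X}=\sum_ik_iE_i$.

\begin{definition}
A \emph{weight} is an element $\nu\in\NN^I$. For a subscheme $T\subset X$
with $\pi^{-1}(T)=\sum_it_iE_i$, we put $\nu(T)=\sum_it_i\nu_i$. We also put
$$E_\nu=\bigcap_{\nu_i>0}E_i,\qquad \kappa(\nu)=\sum_i(k_i+1)\nu_i,$$
$$a(\nu)=\sum_i\nu_i\,a(E_i;X,Y)=\kappa(\nu)-\sum_lq_l\,\nu(Y_l).$$
The weight $\nu$ is \emph{admissible} if $E_\nu\neq\emptyset$ and
$\nu(W)>0$.
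\end{definition}

The next statement is the standard computation on a log resolution, in a
form that includes the value $-\infty$.

\begin{proposition}\label{weights}
We have $\mld(W;X,Y)=\inf\{a(\nu)\mid\nu\text{ admissible}\}$.
\end{proposition}

\begin{proof}
If $F$ has center in $W$, then $\nu_i=\ord_F(E_i)$ is an admissible weight.
A simple normal crossing pair is log canonical \cite[Corollary~2.31]{KM}, so
$$a(F;X,Y)=a\Bigl(F;X',\sum_iE_i\Bigr)+a(\nu)\geq a(\nu).$$
Conversely, let $\nu$ be admissible and $g=\gcd(\nu_i)$. The weighted
blow-up of a component of $E_\nu$ with weights $\nu_i/g$ gives a divisor
with center in $W$ and log discrepancy $a(\nu)/g$. If $a(\nu)\geq0$ for all
admissible $\nu$, these two facts give the equality. Otherwise both sides
are $-\infty$, since positive multiples of an admissible weight are
admissible.
\end{proof}

Now suppose that we are in the setting of Theorem~\ref{main}, and use this
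notation for the pair $(X,D+Y)$. Let $I=\{0,\ldots,s\}$, where $E_0$ is the
strict transform of $D$. Then
\begin{equation}\label{anu}
a(\nu)=\kappa(\nu)-\nu(D)-\sum_lq_l\,\nu(Y_l).
\end{equation}
The divisor $E_0$ has coefficient one in $\pi^*D$, and it does not occur in
$K_{X'/X}$, in $\pi^{-1}(Y_l)$ or in $\pi^{-1}(W)$. In particular, $a(\nu)$
does not depend on $\nu_0$.

\begin{corollary}\label{adjunction}
We have
$$\mld(W;D,Y\vert_D)=\inf\{a(\nu)\mid\nu\text{ admissible},\ \nu_0>0\}.$$
\end{corollary}

\begin{proof}
The map $E_0\to D$ is a log resolution, whose divisors are the components
of the $E_i\cap E_0$ with $i\geq1$. The adjunction formula reads
$$K_{E_0/D}=(K_{X'/X}+E_0-\pi^*D)\vert_{E_0}.$$
Hence a component of $E_i\cap E_0$ has log discrepancy $a(E_i;X,D+Y)$ with
respect to $(D,Y\vert_D)$. It lies over $W$ exactly when $E_i$ does. The
components through a point of $E_0$ correspond bijectively to the $E_i$,
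$i\geq1$, through that point. The assertion is therefore
Proposition~\ref{weights} for $E_0\to D$.
\end{proof}

\section{Jet schemes and log resolutions}

In this section $X$ is smooth of dimension $d$. An arc on $X$ is a morphism
$\Spec\CC[[t]]\to X$, and an $m$-jet is a morphism
$\Spec\CC[t]/(t^{m+1})\to X$. The $m$-jets form a smooth variety $X_m$ of
dimension $(m+1)d$. If $x_1,\ldots,x_d$ are \'etale coordinates on an open
subset of $X$, then the coefficients of the truncated series $x_j(t)$ are
\'etale coordinates on the part of $X_m$ above it. The truncations
$X_M\to X_m$ are locally trivial with affine spaces as fibers, and every jet
extends to an arc.

We write $\ord_\gamma(T)$ for the order of vanishing of the ideal of a
subscheme $T$ along a jet or an arc $\gamma$. For $n\leq m+1$, the condition
$\ord_\gamma(T)\geq n$ depends only on the $m$-jet of $\gamma$, and is
closed in $X_m$.

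The log resolution induces morphisms $\pi_m\colon X'_m\to X_m$. For a weight
$\nu$ and $m\geq\max_i\nu_i$, consider the closed set
$$C_m(\nu)=\{\gamma\in X'_m\mid\ord_\gamma(E_i)\geq\nu_i
\text{ for all }i\}.$$

\begin{lemma}\label{rank}
If $m\geq\kappa(\nu)$ and $C$ is an irreducible component of $C_m(\nu)$,
then $\overline{\pi_m(C)}$ has codimension $\kappa(\nu)$ in $X_m$.
\end{lemma}

\begin{proof}
We work near the base point of some jet in $C$. Choose \'etale coordinates
$x_1,\ldots,x_d$ on $X$ and $y_1,\ldots,y_d$ on $X'$, such that every $E_i$
meeting the chart is defined by one of the $y_j$. Put $w_j=\nu_i$ if $y_j$
defines $E_i$, and $w_j=0$ for the other coordinates. Let
$\Lambda=\CC[t]/(t^{m+1})$.

The set $C_m(\nu)$ is defined by the vanishing of the first $w_j$
coefficients of each $y_j(t)$. So it is smooth, with tangent spaces
$\bigoplus_jt^{w_j}\Lambda\subseteq\Lambda^d$, and a general $\gamma\in C$
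has order exactly $\nu_i$ along each $E_i$. Extend such a $\gamma$ to an
arc, and let $J$ be the matrix over $\CC[[t]]$ obtained by evaluating
$(\partial x_h/\partial y_j)$ along this arc. By the chain rule, the
differential of $\pi_m$ at $\gamma$ is $J\colon\Lambda^d\to\Lambda^d$. The
image of $T_\gamma C$ is thus $L\Lambda^d$, where
$$L=J\cdot\diag(t^{w_1},\ldots,t^{w_d}).$$
Since the Jacobian determinant defines $K_{X'/X}$, we have
$$\ord_t\det L=\sum_ik_i\nu_i+\sum_i\nu_i=\kappa(\nu).$$
The Smith normal form of $L$ is therefore $\diag(t^{e_1},\ldots,t^{e_d})$
with $\sum_je_j=\kappa(\nu)\leq m$, and
$$\dim_\CC L\Lambda^d=\sum_j(m+1-e_j)=(m+1)d-\kappa(\nu).$$
By generic smoothness, this is the dimension of $\overline{\pi_m(C)}$.
\end{proof}

\section{Inversion of Adjunction}

We return to the setting of Theorem~\ref{main}, and write
$$\pi^*D=\sum_{i=0}^sb_iE_i,\qquad B=\bigcup_{i\geq1}\pi(E_i),$$
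where $b_0=1$ and $B$ has the reduced structure. The morphism $\pi$ is an
isomorphism over $X\setminus B$, and $D\not\subseteq B$. By properness, an
arc $\gamma$ on $X$ with $\ord_\gamma(B)<\infty$ lifts to an arc $\gamma'$
on $X'$. As the ideal of $B$ vanishes on $E_1,\ldots,E_s$, we have
\begin{equation}\label{bound}
\sum_{i\geq1}\ord_{\gamma'}(E_i)\leq\ord_\gamma(B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be an admissible weight. By Proposition~\ref{weights} and
Corollary~\ref{adjunction}, it suffices to find an admissible weight $\nu$
with $\nu_0>0$ and $a(\nu)\leq a(\mu)$.

Fix $m\geq\max_l\{\kappa(\mu),\mu(D),\mu(Y_l)\}$ and a point $p\in E_\mu$,
and let $x=\pi(p)\in W$. Let $C$ be the component of $C_m(\mu)$ containing
the constant jet at $p$, and put $R=\overline{\pi_m(C)}$. By
Lemma~\ref{rank}, $R$ has codimension $\kappa(\mu)$ in $X_m$. It contains
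the constant jet at $x$. Every $\gamma\in R$ satisfies
\begin{equation}\label{closed}
\ord_\gamma(W)\geq1,\qquad\ord_\gamma(D)\geq\mu(D),\qquad
\ord_\gamma(Y_l)\geq\mu(Y_l),
\end{equation}
because these conditions are closed and hold on $\pi_m(C)$.

Choose an irreducible curve in $D$ which passes through $x$ and is not
contained in $B$. Parametrize one of its branches at $x$, and substitute
$t^{m+1}$ for the parameter. This gives an arc $\delta$ whose $m$-jet is
constant, hence lies in $R$, and for which
$$\ord_\delta(D)=\infty,\qquad c:=\ord_\delta(B)<\infty.$$
Now fix an integer $n>\max_i\{\mu(D),cb_i\}$. Then fix $M\geq\max\{m,n\}$
such that $M\geq\kappa(\nu)$ for each of the finitely many weights $\nu$
with all $\nu_i\leq n$. Let $\widetilde R\subseteq X_M$ be the inverse image
of $R$, and put
$$S=\{\gamma\in\widetilde R\mid\ord_\gamma(D)\geq n,\
\ord_\gamma(B)\leq c\}.$$
We estimate the codimension of $S$ in $X_M$ in two ways.

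The set $S$ is nonempty, since it contains the $M$-jet of $\delta$. The
variety $\widetilde R$ is irreducible of codimension $\kappa(\mu)$, and the
condition on $B$ is open. If $f$ is a local equation of $D$, the condition
on $D$ says that the first $n$ coefficients of $f(\gamma(t))$ vanish. By
(\ref{closed}), the first $\mu(D)$ of them vanish on all of $\widetilde R$.
Krull's theorem gives
\begin{equation}\label{upper}
\codim S\leq\kappa(\mu)+n-\mu(D).
\end{equation}

On the other hand, take any jet in $S$, extend it to an arc $\gamma$, and
let $\gamma'$ be the lift of $\gamma$ to $X'$. Define
$$\nu_i=\ord_{\gamma'}(E_i)\quad(i\geq1),\qquad
\nu_0=n-\sum_{i\geq1}b_i\nu_i.$$
By (\ref{bound}) we have $\sum_{i\geq1}\nu_i\leq c$. The choice of $n$ then
shows that $\nu_0>0$ and that all $\nu_i\leq n$. Moreover,
$\ord_\gamma(D)\geq n$ means that $\ord_{\gamma'}(E_0)\geq\nu_0$. Hence
$\gamma'(0)\in E_\nu$, and our jet lies in $\pi_M(C_M(\nu))$. Since $E_0$
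does not occur in the inverse image of $W$ or of $Y_l$, we have
$\nu(W)=\ord_\gamma(W)$ and $\nu(Y_l)=\ord_\gamma(Y_l)$. In view of
(\ref{closed}), we conclude that
\begin{equation}\label{good}
\nu\text{ is admissible},\quad\nu_0>0,\quad\nu(D)=n,\quad
\nu(Y_l)\geq\mu(Y_l)\text{ for all }l.
\end{equation}

Thus $S$ is covered by finitely many sets $\pi_M(C_M(\nu))$, with $\nu$ as
in (\ref{good}) and $\kappa(\nu)\leq M$. By Lemma~\ref{rank}, one of these
weights satisfies $\kappa(\nu)\leq\codim S$. For this weight, (\ref{upper})
gives
$$\kappa(\nu)-\nu(D)\leq\kappa(\mu)-\mu(D).$$
As $q_l\geq0$ and $\nu(Y_l)\geq\mu(Y_l)$, formula (\ref{anu}) yields
$a(\nu)\leq a(\mu)$.
\end{proof}

\section{Minimal log discrepancies and arcs on singular varieties}

Let $(X,Y)$ and $W$ be as at the beginning of Section~1, with $\dim X=d$ and
$rK_X$ Cartier. Let $Z$ be the subscheme such that the image of
$(\Omega_X^d)^{\otimes r}\to\cO_X(rK_X)$ is $\cI_Z\cdot\cO_X(rK_X)$. Let
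$Z'$ be the Jacobian subscheme, whose support is $X_{\rm sing}$, and denote
by $\psi_m$ the map taking an arc to its $m$-jet.

For nonnegative integers $e$ and $u=(u_l)$, let $A_{u,e}$ be the set of arcs
$\gamma$ on $X$ such that
\begin{equation}\label{contact}
\gamma(0)\in W,\qquad\ord_\gamma(Y_l)=u_l\text{ for all }l,\qquad
\ord_\gamma(Z)=e.
\end{equation}
Let $A_{u,e}^{(h)}$ be the subset where $\ord_\gamma(Z')=h$. Following
\cite{EMY}, its codimension is the value of
$(m+1)d-\dim\overline{\psi_m(A_{u,e}^{(h)})}$ for $m\gg0$; the proof below
shows that this stabilizes. The empty set has infinite codimension, and
$\codim A_{u,e}=\min_{h\in\NN}\codim A_{u,e}^{(h)}$. The characterization in
\cite[Theorem~2.6]{EMY} can be stated as follows.

\begin{theorem}\label{arcs}
We have
$$\mld(W;X,Y)=\inf_{u,e}\Bigl\{\codim A_{u,e}-\frac er-\sum_lq_lu_l\Bigr\}.$$
If all $q_l\geq0$, the same formula holds when the equalities in
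{\rm(\ref{contact})} are replaced by $\ord_\gamma(Y_l)\geq u_l$ and
$\ord_\gamma(Z)\geq e$.
\end{theorem}

\begin{proof}
Choose the log resolution $\pi$ so that it also resolves $Z$ and $Z'$. By
\cite{Hir}, we may take it to be a resolution that is an isomorphism over
the smooth locus, followed by blow-ups of smooth centers. Then every arc not
contained in $X_{\rm sing}$ lifts to $X'$. Indeed, properness applies at each
step, unless the arc lies in the center of a blow-up. In that case it lifts
to the exceptional divisor, which is a projective bundle over the center.

Repeat the proof of Lemma~\ref{rank}, taking for $x_1,\ldots,x_N$ the
coordinates of a local embedding $X\subseteq\AA^N$. Now $J$ and $L$ are
$N\times d$ matrices, and $\sum_je_j$ is the order of the ideal of maximal
minors of $L$. Let $\cJ$ be the ideal of maximal minors of the Jacobian
matrix of $\pi$. The image of $\pi^*\Omega_X^d\to\omega_{X'}$ is
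$\cJ\cdot\omega_{X'}$, so the definition of $Z$ gives
$\cJ^r=\cO_{X'}(-rK_{X'/X}-\pi^{-1}(Z))$. We obtain, for
$E_\nu\neq\emptyset$ and $m\gg0$,
\begin{equation}\label{singular}
\dim\overline{\pi_m(C_m(\nu))}=(m+1)d-\kappa(\nu)-\frac{\nu(Z)}r.
\end{equation}

Fix $u$, $e$ and $h$, and an integer $c$ larger than $e$, $h$ and all the
$u_l$. Let $\Sigma$ be the set of admissible weights with $\nu(Y_l)=u_l$,
$\nu(Z)=e$ and $\nu(Z')=h$. If $\gamma'$ lifts an arc in $A_{u,e}^{(h)}$,
then $\nu_i=\min\{\ord_{\gamma'}(E_i),c\}$ defines a weight in $\Sigma$, and
the $m$-jet of $\gamma'$ lies in $C_m(\nu)$. So for $m\geq c$ the set
$\psi_m(A_{u,e}^{(h)})$ is covered by the $\pi_m(C_m(\nu))$, with $\nu$ in
a finite subset of $\Sigma$ independent of $m$. Conversely, if
$\nu\in\Sigma$ and $m\gg0$, the jets with order exactly $\nu_i$ along each
$E_i$ are dense in $C_m(\nu)$, and they map into $\psi_m(A_{u,e}^{(h)})$.
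Applying (\ref{singular}) and taking the minimum over $h$, we get
\begin{equation}\label{codim}
\codim A_{u,e}=\min_\nu\Bigl\{\kappa(\nu)+\frac{\nu(Z)}r\Bigr\},
\end{equation}
where $\nu$ runs over the admissible weights with $\nu(Y_l)=u_l$ and
$\nu(Z)=e$. The first assertion now follows from
Proposition~\ref{weights}.

For the sets defined by inequalities, the same argument gives
(\ref{codim}) with the conditions $\nu(Y_l)\geq u_l$ and $\nu(Z)\geq e$. If
all $q_l\geq0$, such a weight satisfies
$$\kappa(\nu)+\frac{\nu(Z)}r-\frac er-\sum_lq_lu_l\geq a(\nu),$$
with equality for $u_l=\nu(Y_l)$ and $e=\nu(Z)$. Hence the infimum is the
same.
\end{proof}

\begin{remark}
As in \cite{EMY}, finitely many pairs $(u,e)$ suffice to decide whether
$\mld(W;X,Y)\geq\tau$, for $\tau\geq0$. Let $\epsilon_i$ be the standard
basis of $\NN^I$. Choose a positive integer $\alpha$ such that
$a(\epsilon_i+\alpha\epsilon_j)<0$ for all $i$ and all $j$ with
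$a(\epsilon_j)<0$. If some admissible weight has $a(\nu)<\tau$, then so does
an admissible weight of the form $\epsilon_i$ or
$\epsilon_i+\alpha\epsilon_j$. By (\ref{codim}), it is enough to test
$u_l=\nu(Y_l)$ and $e=\nu(Z)$ for these weights.
\end{remark}

\begin{thebibliography}{dFEI}

\bibitem[dFD]{dFD}
T.~de Fernex and R.~Docampo,
\emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[dFEI]{dFEI}
T.~de Fernex, L.~Ein and S.~Ishii,
\emph{Divisorial valuations via arcs},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448.

\bibitem[dFW]{dFW}
T.~de Fernex and S.-H.~Wang,
\emph{Families of jets of arc type and higher (co)dimensional Du Val
singularities}, arXiv:2306.08291.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic
integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[ELM]{ELM}
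L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a},
\emph{Contact loci in arc spaces},
Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM1]{EM1}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Inversion of adjunction for local complete intersection varieties},
Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EM2]{EM2}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Jet schemes and singularities},
Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80},
Part~2, Amer. Math. Soc., 2009, 505--546.

\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda,
\emph{Jet schemes, log discrepancies and inversion of adjunction},
Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[GNS]{GNS}
Y.~Gongyo, Y.~Nakamura and K.~Shibata,
\emph{Lower semi-continuity of minimal log discrepancies implies precise
inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[Hir]{Hir}
H.~Hironaka,
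\emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero, I, II},
Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Kaw]{Kaw}
M.~Kawakita,
\emph{On a comparison of minimal log discrepancies in terms of motivic
integration}, J. Reine Angew. Math. \textbf{620} (2008), 55--65.

\bibitem[Kol]{Kol}
J.~Koll\'ar et al.,
\emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[NS]{NS}
Y.~Nakamura and K.~Shibata,
\emph{A counterexample to the PIA conjecture for minimal log
discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\end{thebibliography}

\end{document}
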